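\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{nrmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\n}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\B}{\mathcal B}
\newcommand{\e}{\epsilon}
\newcommand{\p}{\mathfrak p}
\newcommand{\Av}{\mathsf E}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\msp}{max\,sp}
\DeclareMathOperator{\Prim}{Prim}

\title{Omitting types, exactness, and the lifting property}
\author{Claude}
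\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the exact C$^*$-algebras are uniformly definable by a sequence of types, which answers a question of Farah, and that the types cannot be universal. In contrast, no class lying between the C$^*$-algebras with the lifting property and those with the local lifting property is definable in this way. We also sharpen the theorem of Goldbring and Sinclair that $1$-exactness is not so definable: the $1$-exact spaces form a weakly $\Pi^0_3$-complete set among the $n$-dimensional operator spaces for every $n\geq2$, and among the $n$-dimensional operator systems for every $n\geq 3$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Nuclearity, like several other approximation properties of C$^*$-algebras, cannot be axiomatized but can be described by omitting types \cite{FHL}. To be precise, a class $\mathcal C$ of structures is \emph{uniformly definable by a sequence of types}, or \emph{uniformly definable} for short, if there are nonnegative formulae $\varphi_{n,j}(\vec x_n)$, with a modulus of uniform continuity depending only on $n$, such that
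\[
A\in\mathcal C\iff \sup_{\vec x_n}\inf_j\varphi^A_{n,j}(\vec x_n)=0\ \text{ for all }n.
\]
The types are called \emph{universal} if the $\varphi_{n,j}$ are existential.

Goldbring and Sinclair \cite[Theorem 3.2]{GS} proved that the $1$-exact operator spaces and systems are not uniformly definable. They deduced this from work of Junge and Pisier \cite{JP}, which shows that $1$-exactness is not a weakly $G_\delta$ condition on operator spaces of dimension $n\geq3$, or on operator systems of dimension $n\geq5$. Their paper leaves open three questions about the reach of this theorem. What is the exact Borel complexity of $1$-exactness? Is exactness of C$^*$-algebras uniformly definable? Is the local lifting property (LLP) of C$^*$-algebras uniformly definable? The second question is due to Farah and was the motivation for \cite{GS}. In this paper we answer all three.

We first show that \emph{$1$-exactness is weakly $\Pi^0_3$-complete, for operator spaces in every dimension $n\geq2$ and for operator systems in every dimension $n\geq3$} (Theorem \ref{complete}). Both the complexity and the ranges of $n$ are optimal. The existence of non-exact three-dimensional operator systems was established only recently, by Scherer \cite{Sch}, and we reach the lowest dimensions with a variant of the hyperrigid systems of Scherer and Harris \cite{Har}.

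Our main result is that for C$^*$-algebras the answer goes the other way: \emph{the exact C$^*$-algebras are uniformly definable} (Theorem \ref{main}), although not by universal types (Corollary \ref{notuniversal}). The difficulty is that exactness asks for an inequality at all matrix levels at once. We use expanders to code the level at which the inequality fails by a finite group, with formulae that do not depend on the level. An algebra with nearly the same theory then contains a code for a group, possibly an infinite one. Exactness forces this group to be finite, and averaging over it produces a genuine failure of the inequality.

Finally, we prove that \emph{every uniformly definable class containing the separable C$^*$-algebras with the lifting property (LP) contains an algebra without the LLP} (Theorem \ref{LLP}). So the negative result of \cite[Section 7]{GS} on the LLP for operator systems does extend to C$^*$-algebras, and the hypothesis ``LLP is omitting types'' considered there is false.

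We refer to \cite{BO} for C$^*$-algebras, \cite{BBHU,FHL} for continuous logic, and \cite{Kec} for descriptive set theory. C$^*$-algebras are unital unless we say otherwise, and quantified variables range over the unit ball. A \emph{predicate} is a uniform limit of formulae relative to the theory of C$^*$-algebras; equivalently, it is a continuous function on one of the compact metrizable spaces $\mathbf S_d$ of complete $d$-types. We write $\msp x$ for the top of the spectrum of a self-adjoint element, $\tr$ for the normalized trace, and $\|x\|_\phi=\phi(x^*x)^{1/2}$. Two model-theoretic lemmas are proved in the appendices.

\section{Exact operator spaces and systems}

A finite-dimensional operator space or system is \emph{$1$-exact} if it is $(1+\e)$-completely isomorphic to a subspace of a matrix algebra for every $\e>0$. The weak topology on the $n$-dimensional operator spaces (or systems) is that of Banach--Mazur convergence at each fixed matrix level \cite[Section 2]{GS}. We use the following results freely.

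\begin{fact}[Kirchberg, Pisier; see \cite{BO,Pi}]\label{exact}
For a C$^*$-algebra $A\subseteq\B(H)$, the following are equivalent: $A$ is exact; every finite-dimensional subspace of $A$ is $1$-exact; the inclusion of $A$ is a point-norm limit of compositions of u.c.p.\ maps $A\to M_n\to\B(H)$. Exactness passes to quotients.
\end{fact}

\begin{fact}[Haagerup--Thorbj\o rnsen \cite{HT}]\label{HT}
Let $v^\infty$ be the triple of canonical generators of $C^*_r(\F_3)$, where $\F_3$ is the free group. There are triples $v^k$ of unitary matrices such that $\|p(v^k)\|\to\|p(v^\infty)\|$ for each $*$-polynomial $p$ with matrix coefficients.
\end{fact}

Let $\mathrm{Fin}^\n$ be the set of $\vec S=(S_j)_{j\geq 1}\in(2^\n)^\n$ with every $S_j$ finite. This set is $\Pi^0_3$-complete \cite[\S23.A]{Kec}. For $S\subseteq \n$ put $v^S=v^\infty\oplus\bigoplus_{k\in S}v^k$, and let $D_{\vec S}$ be the unital C$^*$-algebra generated by the triple $z^{\vec S}=\bigoplus_j2^{-j}v^{S_j}$.

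\begin{lemma}\label{family}
For each $*$-polynomial $p$ with matrix coefficients, $\|p(z^{\vec S})\|$ depends continuously on $\vec S$. The algebra $D_{\vec S}$ is exact if and only if $\vec S\in\mathrm{Fin}^\n$.
\end{lemma}

\begin{proof}
By Fact \ref{HT}, $\|p(2^{-j}v^S)\|$ is continuous in $S$. It tends to $\|p(0)\|$ as $j\to\infty$, uniformly in $S$. This gives the first statement.

Since $D_{\vec S}$ is the unitized $c_0$-sum of the algebras $C^*(v^{S_j})$, it remains to see that $C^*(v^S)$ is exact precisely when $S$ is finite. For finite $S$ this follows from the exactness of $C_r^*(\F_3)$. If $C^*(v^S)$ is exact, Fact \ref{exact} gives contractive matrices $c_i$ such that, for all $k\in S$,
\[
3=\Big\|\sum_i\overline{v_i^S}\otimes v^k_i\Big\|\leq\Big\|\sum_i\bar c_i\otimes v_i^k\Big\|+\frac1{10}.
\]
As $k\to\infty$, the last norm tends to $\|\sum\bar c_i\otimes v_i^\infty\|$. This is at most $2\sqrt2$, by unitary dilation, Fell's absorption principle and \cite{AO}. Hence $S$ is finite.
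\end{proof}

The next lemma is a variant of results of Harris \cite[Sections 2 and 3]{Har}, which build on \cite{Sch}. Using projections as generators allows a short proof.

\begin{lemma}\label{two}
Let $C_0$ be generated, as a unital C$^*$-algebra, by projections $p_1,\dots,p_l$, where $l\geq2$. In $C=M_l(C_0)$ put
\[
W=\sum_{j\leq l}p_je_{jj}+\sum_{j<l}(e_{j,j+1}+e_{j+1,j}),\qquad E=\operatorname{span}\{1,e_{11}+iW\}.
\]
If $E$ is $1$-exact, then $C$ is exact.
\end{lemma}

\begin{proof}
Let $\rho$ be a unital representation of $C$, and let $\Psi=V^*\pi(\cdot)V$ be a u.c.p.\ map, in Stinespring form, that agrees with $\rho$ on $E$. We claim that $\Psi=\rho$. Set
\[
\mathcal F=\{y:\Psi(y)=\rho(y)\},\qquad \mathcal L=\{y:\pi(y)V=V\rho(y)\}.
\]
Then $\mathcal F$ is self-adjoint, so it contains $e_{11}$ and $W$. The set $\mathcal L$ is a closed unital algebra, $\mathcal L^*\mathcal F\mathcal L\subseteq\mathcal F$, and $y\in\mathcal L$ whenever $y,y^*y\in\mathcal F$. In particular $e_{11}\in\mathcal L$.

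Suppose that $e_{11},\dots,e_{j1}\in\mathcal L$. The projection $p_je_{11}=e_{1j}We_{j1}$ is in $\mathcal F$, hence in $\mathcal L$. If $j<l$, then
\[
e_{j+1,1}=We_{j1}-e_{j1}(p_je_{11})-e_{j-1,1}\qquad(e_{01}:=0)
\]
is in $\mathcal F$, hence in $\mathcal L$. So all $e_{j1}$ and all $p_je_{11}$ lie in $\mathcal L$. The Schwarz inequality now gives $\Psi(e_{jj})\geq\rho(e_{jj})$, and summing over $j$ forces equality. Therefore $e_{1j}\in\mathcal L$, so $\mathcal L=C$, as claimed.

Let $I$ be a proper ideal of a C$^*$-algebra $B$. The canonical unital map
\[
E\otimes_{\min}(B/I)\to(C\otimes_{\min}B)/(C\otimes_{\min}I)\subseteq\B(H)
\]
is completely contractive, since $E$ is $1$-exact \cite{Pi}. Extend it to a u.c.p.\ map on $C\otimes_{\min}(B/I)$. The extension agrees with the canonical homomorphisms on $1\otimes (B/I)$ and, by the claim, on $C\otimes1$. By the multiplicative domain theorem, it is inverse to the canonical surjection onto $C\otimes_{\min}(B/I)$. Thus $C$ is exact.
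\end{proof}

\begin{thm}\label{complete}
The $1$-exact $n$-dimensional operator spaces form a weakly $\Pi^0_3$-complete set for every $n\geq2$. The same holds for operator systems for every $n\geq3$.
\end{thm}

\begin{proof}
These sets are $\Pi^0_3$ by \cite[Lemma 2.5 and Remark 2.7]{GS}. The algebra $M_2(D_{\vec S})$ is generated by $e_{11}$ and the seven projections
\[
\frac12\begin{pmatrix}1&w\\w^*&1\end{pmatrix},\qquad w=1,\ \exp(i\re z^{\vec S}_t),\ \exp(i\im z^{\vec S}_t)\quad(t=1,2,3).
\]
Let $E_{\vec S}$ be the space that Lemma \ref{two} attaches to them. By Lemma \ref{family}, the operator space $E_{\vec S}\oplus_\infty\ell_\infty^{n-2}$ and the operator system $(E_{\vec S}+E_{\vec S}^*)\oplus_\infty\ell_\infty^{n-3}$ depend weakly continuously on $\vec S$. (Here $*$ is the adjoint.) By the two lemmas, each is $1$-exact if and only if $\vec S\in\mathrm{Fin}^\n$.
\end{proof}

This answers \cite[Question 2.6]{GS}. In the remaining dimensions there are only $\C$ and the operator system $\C^2$, both of which are $1$-exact.

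\begin{cor}\label{notuniversal}
In each of the above dimensions, $1$-exactness does not agree with any countable union of uniformly definable classes. The exact C$^*$-algebras are not uniformly definable by universal types.
\end{cor}

\begin{proof}
In each dimension a uniformly definable class is weakly $G_\delta$, by the proof of \cite[Theorem 3.2]{GS}. So a countable union of such classes is $\Sigma^0_3$, and cannot be $\Pi^0_3$-complete.

For the second statement, the elements $p(z^{\vec S})/\max(1,\|p(z^{\vec S})\|)$, with $p$ a rational $*$-polynomial, are dense in the unit ball of $D_{\vec S}$. An existential formula evaluated at such elements is upper semicontinuous in $\vec S$. Universal types would therefore make $\mathrm{Fin}^\n$ a $G_\delta$ set.
\end{proof}

\section{A digression on expanders}\label{exp}

Both of our theorems on C$^*$-algebras rest on the inequality proved in this section. Finite quotients of property (T) groups are a familiar obstruction to exactness and to lifting; see \cite{Wa,JP}.

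\begin{fact}[Ershov--Jaikin-Zapirain \cite{EJ}]
The group $\Gamma=\mathrm{EL}_3(\mathbb Z\langle s,t\rangle)$, generated by the elementary matrices over the free ring on two generators, has property (T).
\end{fact}

Fix generators $g_1,\dots,g_m$ of $\Gamma$, with $m\geq3$, and $r\in(0,1)$ such that
\begin{equation}\label{gap}
\re\frac1m\sum_i\pi(g_i)\leq r^2
\end{equation}
for every unitary representation $\pi$ without nonzero invariant vectors. The ring $M_k(\mathbb Z/2)$ has two generators, so $\Gamma$ maps onto $G_k=\mathrm{SL}_{3k}(\mathbb Z/2)$ for each $k\geq 1$. We also write $g_i$ for the images of the generators. Let $\lambda_k$ be the left regular representation of $G_k$ on the space $H_k$ of functions of mean zero. For an $m$-tuple $x$ in a C$^*$-algebra, put
\[
T_k(x)=\re\frac1m\sum_ix_i\otimes\lambda_k(g_i).
\]
The groups $G_k$ are simple and pairwise non-isomorphic, so the $\lambda_k$ are pairwise disjoint representations of $\Gamma$. They are also self-conjugate. Hence
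\begin{equation}\label{orth}
\msp T_k(\lambda_k(\vec g))=1,\qquad T_k(\lambda_l(\vec g))\leq r^2\quad(k\neq l).
\end{equation}

\begin{prop}\label{mono}
Let $x$ be an $m$-tuple of contractions in a von Neumann algebra $M$. There are $q_k\in M_+$ such that $\sum_kq_k\leq1/r$ and $T_k(x)\leq(r+q_k)\otimes1$ for all $k$.
\end{prop}

\begin{proof}
By ultraweak compactness, we may let $k$ range over a finite set. Suppose that there are no such $q_k$. Then the convex set of tuples
\[
\Big(\frac1r-\sum_kq_k,\ \big((r+q_k)\otimes1-T_k(x)\big)_k\Big),\qquad q_k\in M_+,
\]
misses the open cone of tuples of positive invertible elements. Separating the two sets gives positive functionals $\rho\neq0$ on $M$ and $\omega_k$ on $M\otimes\B(H_k)$ such that, with $\rho_k=\omega_k(\cdot\otimes1)$ and $\sigma=\sum\rho_k$,
\begin{equation}\label{dual}
\rho_k\leq\rho,\qquad\sum_k\omega_k(T_k(x))\geq r\|\sigma\|+\|\rho\|/r.
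\end{equation}

We estimate the last sum from above. Passing to $M^{**}$ and cutting by the support of $\sigma$ does not change the sum or increase $\|\rho\|$. So assume that $\sigma$ is given by a cyclic and separating vector $\xi$, with modular conjugation $J$. Since $\rho_k\leq\sigma$, there are c.p.\ maps $\Phi_k:\B(H_k)\to M'$ with $\omega_k(a\otimes b)=\langle a\Phi_k(b)\xi,\xi\rangle$. The elements $e_k=\Phi_k(1)$ sum to $1$.

The self-polar form $s(v,v')=\langle vJv'J\xi,\xi\rangle$ on $M'$ is positive semidefinite. Moreover, $b\otimes\bar b'\mapsto s(\Phi_k(b),\Phi_l(b'))$ is a positive functional, because it comes from two c.p.\ maps with commuting ranges. Put $v_i=\sum_k\Phi_k(\lambda_k(g_i))$. Applying \eqref{gap} to $\lambda_k\otimes\bar\lambda_l$ for $k\ne l$, we get
\[
\frac1m\sum_is(v_i,v_i)\leq r^2\sum_{k\neq l}s(e_k,e_l)+\sum_ks(e_k,e_k)\leq r^2\|\sigma\|+\|\rho\|.
\]
The last step uses $s(e_k,e_k)=\rho_k(Je_kJ)\leq\rho(Je_kJ)$. By the Cauchy--Schwarz inequality,
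\begin{align*}
\sum_k\omega_k(T_k(x))&=\re\frac1m\sum_is(v_i,Jx_iJ)\\
&\leq\|\sigma\|^{1/2}\big(r^2\|\sigma\|+\|\rho\|\big)^{1/2}\leq r\|\sigma\|+\frac{\|\rho\|}{2r}.
\end{align*}
This contradicts \eqref{dual}.
\end{proof}

\begin{cor}\label{exactgap}
If $w$ is an $m$-tuple of contractions in an exact C$^*$-algebra, then $\limsup_k\msp T_k(w)\leq r$.
\end{cor}

\begin{proof}
By the factorization in Fact \ref{exact}, we may assume that $w$ lies in a matrix algebra. There, $\sum q_k\leq1/r$ implies $\|q_k\|\to0$.
\end{proof}

\section{The main result}

\begin{thm}\label{main}
The class of exact C$^*$-algebras is uniformly definable by a sequence of types.
\end{thm}

Call a tuple $a=(a_1,\dots,a_d)$ \emph{normalized} if its entries are self-adjoint contractions and $a_1=1$. For normalized $d$-tuples $c$ and $a$, put
\[
\Delta(c,a)=\sup\Big(\Big\|\sum a_i\otimes b_i\Big\|-\Big\|\sum c_i\otimes b_i\Big\|\Big),
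\]
where $b$ ranges over $d$-tuples of contractive matrices of any size. Until Subsection \ref{finish}, fix $d$, $\e>0$, and a normalized tuple $c$ in $M_n$. Constants implied by $O(\cdot)$ depend only on $d$, $m$ and $r$.

We first show that the inequality $\Delta(c,a)>\e$ can be detected by a trace, with a loss that does not depend on the matrix level.

\begin{lemma}\label{trace}
There is $\gamma\in(0,\e)$, depending only on $d$ and $\e$, with the following property. Let $a$ be a normalized tuple in $\B(H)$, with $\dim H=\infty$ and $\Delta(c,a)>\e$. Then, for some $N=8^k-2$, there are an isometry $V:\C^N\to H$ and self-adjoint contractions $b^0_i\in M_N$ such that
\[
\sum_i\tr(V^*a_iVb^0_i)\geq\gamma\qquad\text{and}\qquad\sum_i\tr(\Theta(c_i)b^0_i)\leq0
\]
for every c.p.\ map $\Theta:M_n\to M_N$.
\end{lemma}

\begin{proof}
Take $b$ witnessing $\Delta(c,a)>\e$. Replace each $b_i$ by $\left(\begin{smallmatrix}0&b_i\\b_i^*&0\end{smallmatrix}\right)$, subtract $\|\sum c_i\otimes b_i\|$ from $b_1$, and divide the tuple by $d+1$. The $b_i$ are now self-adjoint contractions with $\sum c_i\otimes b_i\leq0$ and $\msp\sum a_i\otimes b_i>\e':=\e/(d+1)$. Take a unit vector witnessing the last inequality, with Schmidt decomposition $\sum\alpha_se_s\otimes f_s$, $\alpha_s>0$. The matrix
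\[
Z_{st}=\re\sum_i\langle a_ie_t,e_s\rangle\langle b_if_t,f_s\rangle
\]
is symmetric, and it satisfies $\sum_t|Z_{st}|\leq d$ and $\sum_{s,t}\alpha_s\alpha_tZ_{st}>\e'$.

Cut the real line into intervals of length $T=2d/\e'$, with a uniformly random offset, and group the indices $s$ by the interval containing $\log\alpha_s$. Two indices are separated with probability at most $|\log(\alpha_s/\alpha_t)|/T$. Since $\alpha_s\alpha_t|\log(\alpha_s/\alpha_t)|\leq(\alpha_s^2+\alpha_t^2)/2$, the separated pairs contribute at most $d/T=\e'/2$ to the sum, on average. So for some offset and some group $J$,
\[
\sum_{s,t\in J}\alpha_s\alpha_tZ_{st}>\frac{\e'}2\sum_{s\in J}\alpha_s^2.
\]

Rescale so that $\max_J\alpha_s=1$; then $\alpha_s\geq e^{-T}$ on $J$. Let $b^0_i$ be the transpose of $(\alpha_s\alpha_t\langle b_if_t,f_s\rangle)_{s,t\in J}$, padded with zeros to a size $N=8^k-2\leq10|J|$. Let $V$ be an isometry sending the basis vectors indexed by $J$ to the $e_s$. The first inequality of the lemma holds with $\gamma=\e'e^{-2T}/20$. For the second, evaluate $\sum\Theta(c_i)\otimes(b_i^0)^{\mathrm t}\leq0$ on the maximally entangled vector.
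\end{proof}

\begin{df}
Let $A\subseteq\B(H)$ be a separable irreducible C$^*$-algebra and $a$ a normalized tuple in $A$. The pair $(A,a)$ is \emph{bad} if $\Delta(c,a)>\e$. It is \emph{good} if $A$ is exact and some u.c.p.\ map $\Theta_0:M_n\to\B(H)$ satisfies $\|\Theta_0(c_i)-a_i\|\leq\gamma/(4d)$ for all $i$.
\end{df}

The theorem will follow from the next proposition.

\begin{prop}\label{key}
The set of types of good pairs and the set of types of bad pairs have disjoint closures in $\mathbf S_d$.
\end{prop}

The proof occupies Subsections \ref{preds}--\ref{decode}. Suppose, for a contradiction, that the types of good pairs $(A_j,a)$ and of bad pairs $(B_j,a)$ converge to the same limit. We may assume that the $B_j$ are all matrix algebras or all infinite-dimensional. The assumption on types is used as follows.

\medskip
\noindent\textbf{Transfer.} \emph{Given tuples $z_j$ of contractions in $B_j$, of a fixed length, finitely many predicates $\psi_l$, and a tolerance, there are $j$ and $z$ in $A_j$ such that each $\psi_l^{A_j}(a,z)$ is within the tolerance of $\psi_l^{B_j}(a,z_j)$.}
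\medskip

To see this, pass to a subsequence along which each $\psi_l(a,z_j)$ has a limit $t_l$, and consider the predicate $\inf_z\max_l|\psi_l(a,z)-t_l|$.

\subsection{Some predicates}\label{preds}

We may quantify over contractive columns $X$ of a fixed length, by replacing $X$ with $X/\max(1,\|X^*X\|^{1/2})$. Hence matrix norms are predicates. The completely positive contractive (c.p.c.) maps $\Theta:M_n\to A$ are those of the form $\Theta(e_{st})=\sum_{l\leq n}X_{sl}^*X_{tl}$, for a contractive column $(X_{sl})$ of length $n^2$. So we may quantify over these maps too. By Kaplansky's theorem, this description also shows that the map $\Theta_0$ of a good pair is a point-ultraweak limit of c.p.c.\ maps into $A$.

For a positive functional $\phi$ and a contraction $y$, put $\partial_y(\phi)=\|\phi(y^*\cdot y)-\phi\|$. Note that
\begin{equation}\label{right}
\|xy\|_\phi^2\leq\|x\|_\phi^2+\|x\|^2\partial_y(\phi).
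\end{equation}
Given an $m$-tuple $u$ of contractions, put $\partial(\phi)=\sum_i\partial_{u_i}(\phi)$. Let $K_\delta$ be the weak$^*$ compact convex set of states with $\partial(\phi)\leq\delta$.

\begin{lemma}\label{minimax}
For each $\delta>0$, the quantity
\[
p_\delta(x,u)=\max_{\phi\text{ a state}}\Big(\re\phi(x)-\frac4\delta\big(\partial(\phi)-\delta\big)_+\Big)
\]
is a predicate. If $K_{\delta/2}\neq\emptyset$, it equals $\max_{\phi\in K_\delta}\re\phi(x)$.
\end{lemma}

\begin{proof}
The minimax theorem, applied in the variables $\phi$ and $(t,ty)$, gives
\[
p_\delta(x,u)=\inf_{0\leq t\leq4/\delta}\ \inf_{y_1,\dots,y_m}\Big(t\delta+\msp\re\Big(x+t\sum_i(u_i^*y_iu_i-y_i)\Big)\Big).
\]
Suppose that $\partial(\phi)=\delta+s$ with $s>0$. Mix $\phi$ with a state in $K_{\delta/2}$, giving the latter weight $\min(1,2s/\delta)$. The result lies in $K_\delta$, and $\re\phi(x)$ changes by at most $4s/\delta$.
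\end{proof}

Note that $p_{\delta/4}(0,u)=0$ if $K_0\neq\emptyset$, while $p_{\delta/4}(0,u)>-4$ implies $K_{\delta/2}\neq\emptyset$. So the hypothesis of the lemma can be kept under transfer from an algebra in which $K_0\neq\emptyset$. We may therefore treat
\[
\max_{K_\delta}\|x\|_\phi,\qquad\min_{K_\delta}\sum_i\|x_i\|_\phi^2,\qquad\sup_{K_\delta}\partial_y(\phi)=\sup_x\max_{K_\delta}\re\phi(y^*xy-x)
\]
as predicates.

\subsection{The case of matrix algebras}

Suppose that the $B_j$ are matrix algebras. With $w$ and $z$ ranging over $m$-tuples, consider the formula
\[
\mu(p)=\inf_w\sup_z\inf_v\max_i\|p(z_i-v^*w_iv)p\|.
\]

Let $A\subseteq\B(H)$ be exact and irreducible, with $\dim H=\infty$, and let $p\in A$ be a projection. If $p$ has finite rank, then $\mu(p)=0$. Indeed, by Kadison transitivity we can let $w$ act on a finite-dimensional subspace as the direct sum of a fine net of $m$-tuples of contractions on $pH$, and let $v$ carry $pH$ onto the appropriate summand. If $p$ has infinite rank, then $\mu(p)\geq1-r$. Indeed, given $w$ and $k$, let $z$ act as $\lambda_k(\vec g)$ on a subspace of $pH$. By \eqref{orth}, for every $v$,
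\[
1\leq\big(\msp T_k(w)\big)_++\max_i\|p(z_i-v^*w_iv)p\|,
\]
and Corollary \ref{exactgap} applies.

In a matrix algebra, $\mu(0)=0$ and $\mu(1)\geq1$. For if $\mu(1)<1$, the choices $z_1=\pm1$ would make $\re w_1$ both positive and negative definite. So each $B_j$ has orthogonal projections $p,e$, with $e$ of rank one, such that $\mu(p)\leq(1-r)/2\leq\mu(p+e)$.

By transfer and a small perturbation, some $A_j$ has orthogonal projections $p,e$ with
\[
\mu(p)<1-r,\qquad\mu(p+e)>0,\qquad\sup_{x,y}\|[exe,eye]\|<1.
\]
By Kadison transitivity, $e$ has rank at most one. If $A_j$ were infinite-dimensional, then $p$ would have finite rank and $p+e$ infinite rank. Hence $A_j$ is a full matrix algebra, and $\Theta_0$ takes values in it. Thus the predicate $\inf_\Theta\max_i\|\Theta(c_i)-a_i\|$ is at most $\gamma/(4d)$ in $A_j$. Including it in the transfer, we find that it is less than $\e/d$ in $B_j$. This gives $\Delta(c,a)\leq\e$ in $B_j$, a contradiction.

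\subsection{Coding a finite group}

From now on the $B_j$ are infinite-dimensional. Let $B\subseteq\B(H)$ be one of them, and take $k$, $N$, $V$ and $b^0$ from Lemma \ref{trace}. None of the estimates below depends on $B$ or $k$.

The group $G=G_k$ acts $2$-transitively on the nonzero vectors of $(\mathbb Z/2)^{3k}$. So it acts irreducibly on the functions of mean zero, and we use this to regard $G$ as a group of unitaries in $M_N$. An element $g\neq1$ fixes at most half of all vectors, so $\tr(g)\leq1/2$. Writing $\|x\|_2=\tr(x^*x)^{1/2}$, we get
\begin{equation}\label{sep}
\|g-g'\|_2\geq1\qquad(g\neq g').
\end{equation}

Put $L=|G|^m$, and embed $\C^N\otimes\C^L$ in $H$ so that $V\xi=\xi\otimes e_1$. By Kadison transitivity, the elements of $B$ for which this subspace is reducing restrict to all of $M_N\otimes M_L$. The cone over a matrix algebra is projective \cite{Lo}. So there are a positive contraction $h\in B$ and a $*$-homomorphism $\Pi:M_N\otimes M_L\to B^{**}$, commuting with $h$ and with $h\Pi(1)=h$, such that $h\Pi(x)$ belongs to $B$ and acts as $x$ on $\C^N\otimes\C^L$. For $x\in M_N$, write $\Pi(x)=\Pi(x\otimes1)$ and $\hat x=h\Pi(x)$. Set
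\[
u_i=\hat g_i,\qquad b_i=\widehat{b^0_i},\qquad\Av(x)=\int_{U(N)}\hat U^*x\hat U\,dU.
\]
The sets $K_\delta$ are formed with this $u$. For $l\leq L$, the state $\phi_l$ given by the normalized trace of the compression to $\C^N\otimes e_l$ lies in $K_0$.

\begin{lemma}\label{central}
Let $\delta\leq1$ and $\phi\in K_\delta$. Then:
\begin{enumerate}
\item $\phi(1-h)\leq\delta$;
\item $\partial_{\hat U}(\phi)=O(\delta^{1/4})$ for every $U\in U(N)$, and so $\|\phi\circ\Av-\phi\|=O(\delta^{1/4})$;
\item $\re\phi(\sum\Theta(c_i)b_i)\leq O(\delta^{1/4})$ for every c.p.c.\ map $\Theta:M_n\to B$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\phi(1-h)\leq\phi(1-h^2)\leq\partial_{u_1}(\phi)$, which gives (1).

For (2), consider the unitaries $U'=\Pi(U)+1-\Pi(1)$. Since $\hat U=U'h$, we have $\|U'-\hat U\|_\phi\leq\sqrt\delta$. In particular $\partial_{g_i'}(\phi)\leq3\sqrt\delta$. Let $\xi$ be the vector representing $\phi$ in the positive cone of the standard form of $B^{**}$. The Powers--St\o rmer inequality \cite{Haa} gives $\|g_i'\xi g_i'^*-\xi\|^2\leq3\sqrt\delta$. By \eqref{gap}, $\xi$ is within $O(\delta^{1/4})$ of a vector commuting with $g'$ for all $g\in G$. As $G$ acts irreducibly and nontrivially on $\C^N$, these elements span an algebra containing every $U'$. Thus $\|U'\xi U'^*-\xi\|=O(\delta^{1/4})$, and (2) follows.

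For (3), write $\Pi(1)B^{**}\Pi(1)=M_N\otimes\mathcal D$, so that $\Av(x)=1\otimes(\tr\otimes\id)(hxh)$ for $x\in B^{**}$. Apply Lemma \ref{trace} to the c.p.\ maps $(\id\otimes\omega)(h\Theta(\cdot)h)$, for $\omega$ a state on $\mathcal D$. This shows that $\Av(\sum\Theta(c_i)\Pi(b_i^0))\leq0$. Now use (1) and (2).
\end{proof}

We now fix the constants. First choose $\delta_0>0$ so that the bound in (3) is at most $\gamma/8$. Next let $\eta>0$ be small enough, in terms of $d$, $m$, $r$, $\gamma$ and $\delta_0$, for the arguments below. Then choose $0<\delta_1\leq\eta^2$ so that the bounds in (2) are at most $\eta^2$. Finally, put
\[
K=K_{\eta^2\delta_1},\qquad|x|=\max_{\phi\in K}\|x\|_\phi.
\]
This is a seminorm. Since $\Av(\hat x^*\hat x)=\|x\|_2^2h^4$, Lemma \ref{central} gives
\begin{equation}\label{twonorm}
\|\hat x\|_\phi^2=\|x\|_2^2+O(\eta^2)\qquad(\phi\in K,\ x\in M_N,\ \|x\|\leq2).
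\end{equation}
The next lemma recognizes the copy of $M_N$, up to this seminorm.

\begin{lemma}\label{constant}
Let $y\in B$ be a contraction with $\partial_y(\phi)\leq3\eta^2$ for all $\phi\in K_{\delta_1}$. Then $|y-\hat x|=O(\eta)$ for some contraction $x\in M_N$.
\end{lemma}

\begin{proof}
Let $Q\in\B(H)$ be the spectral projection of $h$ for $[1-\delta_1/(2m),1]$. We can write $QH=\C^N\otimes H'$, with $\hat x$ acting as $x\otimes h'$. For $\zeta\in H'$, define $V_\zeta:\C^N\to H$ by $V_\zeta\xi=\xi\otimes\zeta$.

If $\zeta$ is a unit vector, then $\|h'\zeta-\zeta\|\leq\delta_1/(2m)$, so the state $\phi_\zeta=\tr(V_\zeta^*\cdot V_\zeta)$ lies in $K_{\delta_1}$. Because $B$ is irreducible, the norm $\partial_y(\phi_\zeta)$ may be computed on $\B(H)$. Put $y_\zeta=V_\zeta^*yV_\zeta$. Testing on $V_\zeta V_\zeta^*$ gives
\[
\|yV_\zeta-V_\zeta y_\zeta\|_2^2\leq1-\|y_\zeta\|_2^2\leq3\eta^2.
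\]
Fix a unit vector $\zeta_0$ and let $x=y_{\zeta_0}$. For a unit vector $\zeta\perp\zeta_0$, apply this estimate to $\zeta_0$, $\zeta$ and $\zeta'=(\zeta_0+\zeta)/\sqrt2$. We obtain
\[
\|V_{\zeta_0}(x-y_{\zeta'})+V_\zeta(y_\zeta-y_{\zeta'})\|_2=O(\eta).
\]
The two terms are orthogonal, so $\|y_\zeta-x\|_2=O(\eta)$. Put $z=y-\hat x$. By linearity in $\zeta$, it follows that $\|zV_\zeta\|_2=O(\eta)$ for all $\zeta$ in the unit ball of $H'$.

Now $Q\Av(z^*z)Q=1\otimes T$, where $\langle T\zeta,\zeta\rangle=\|zV_{h'\zeta}\|_2^2$. Hence
\[
\Av(z^*z)\leq2Q\Av(z^*z)Q+8(1-Q)\leq O(\eta^2)+16m\delta_1^{-1}(1-h).
\]
The two outer terms belong to $B$. Apply any $\phi\in K$ and use Lemma \ref{central} to get $\phi(z^*z)=O(\eta^2)$.
\end{proof}

Let $R\subseteq G^\ell$ be a nonempty relation, with $\ell\leq m$. List it, with repetitions, as $(\rho^l_1,\dots,\rho^l_\ell)$ for $l\leq L$, and store the list in the $\ell$ contractions
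\[
Y^R_i=h\Pi\Big(\sum_l\rho^l_i\otimes e_{ll}\Big).
\]
Define a predicate in $y=(y_1,\dots,y_\ell)$, with parameters $u$ and $Y^R$, by
\[
D_R(y)=\eta^{-2}\max\Big\{\max_i\sup_{\phi\in K_{\delta_1}}\partial_{y_i}(\phi),\ \min_{\phi\in K}\sum_i\|y_i-Y_i^R\|_\phi^2\Big\}.
\]
It depends on $B$, $G$ and $R$ only through $\ell$ and the parameters.

\begin{lemma}\label{code}
If $\rho\in R$, then $D_R(\hat\rho_1,\dots,\hat\rho_\ell)\leq1$. Conversely, if $D_R(y)\leq3$, then there is $\rho\in R$ with $|y_i-\hat\rho_i|=O(\eta)$ for all $i$.
\end{lemma}

\begin{proof}
For the first statement, use Lemma \ref{central}(2) and the state $\phi_l$ for which $\rho=\rho^l$. For the second, Lemma \ref{constant} gives contractions $x_i\in M_N$ with $|y_i-\hat x_i|=O(\eta)$. So $\sum\|\hat x_i-Y_i^R\|_\phi^2=O(\eta^2)$ for some $\phi\in K$. With $d_l=\sum_i\|x_i-\rho_i^l\|_2^2$, we have
\[
\Av\Big(\sum_i(\hat x_i-Y_i^R)^*(\hat x_i-Y_i^R)\Big)=h^4\,\Pi\Big(1\otimes\sum_ld_le_{ll}\Big)\geq(\min_ld_l)\,h^4.
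\]
Applying $\phi$ gives $\min_ld_l=O(\eta^2)$, and \eqref{twonorm} finishes the proof.
\end{proof}

We need the following elementary observation. Identify $\{1,\dots,3k\}$ with an arbitrary subset $I$ of $G$. Let $\mathrm{Mat}(g,i,j)$ mean that $i,j\in I$ and that the $(i,j)$ entry of $g\in\mathrm{SL}_{3k}(\mathbb Z/2)$ is $1$.

\begin{lemma}\label{sentence}
There is a classical first-order sentence $\chi$, true in $(G_k,\cdot,I,\mathrm{Mat})$ for every $k$, whose models are groups and whose infinite models contain a copy of every $G_l$.
\end{lemma}

\begin{proof}
The relation $\mathrm{Mat}$ attaches an $I\times I$ matrix over $\mathbb Z/2$ to each element. Let $\chi$ say the following: the structure is a group; distinct elements have distinct matrices; $1$ has the identity matrix; and for $i\neq j$ in $I$, there is an element whose left multiplication adds row $j$ to row $i$. In an infinite model $I$ is infinite. The row operations on $3l$ of its elements generate a copy of $G_l$.
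\end{proof}

We code five relations: $G$ itself, the graph of multiplication, $I$, $\mathrm{Mat}$, and $G^m$. Write $w=Y^{G^m}$.

\subsection{Decoding in an exact algebra}\label{decode}

The tuple formed by $u$, $b$ and the five tuples $Y^R$ has a length independent of $B$. We transfer it to a good pair $(A,a)$, keeping the same letters for its entries and for the objects $K_\delta$, $K$, $|\cdot|$ and $D_R$ defined from them. In $A$, put $\Sigma_R=\{y:D_R(y)\leq2\}$ and $\Sigma=\Sigma_G$.

Consider a statement built from strict inequalities between predicates using ``and'', ``or'', and quantifiers, possibly restricted to the sets $\Sigma_R$. Suppose that it holds in every $B_j$, with a margin independent of $j$, when the restricted universal quantifiers range over $\{D_R\leq3\}$ and the restricted existential ones over $\{D_R\leq1\}$. Then we can arrange that it holds in $A$. Indeed, express ``$\psi<0$ for all $y\in\Sigma_R$'' and ``$\psi<0$ for some $y\in\Sigma_R$'' by
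\[
\sup_y\min\big(\tfrac52-D_R(y),\psi\big)<0\qquad\text{and}\qquad\inf_y\max\big(D_R(y)-2,\psi\big)<0.
\]
The resulting predicate is bounded above in the $B_j$ by a negative constant, so transfer applies to it. We use this for finitely many statements only.

By Lemma \ref{code}, \eqref{sep} and \eqref{twonorm}, we may assume the following in $A$.
\begin{itemize}
\item[(a)] For $y,y'\in\Sigma$, either $|y-y'|=O(\eta)$, or $\|y-y'\|_\phi>3/4$ for all $\phi\in K$.
\item[(b)] For each coded $R\subseteq G^\ell$ and $y\in\Sigma^\ell$, either $\max_i|y_i-y_i'|=O(\eta)$ for some $y'\in\Sigma_R$, or $\max_i|y_i-y'_i|>3/4$ for all $y'\in\Sigma_R$.
\end{itemize}
As $\eta$ is small, the first alternative in (a) is an equivalence relation on $\Sigma$. Let $G'$ be the set of classes $[y]$. The first alternative in (b) defines a relation on $G'$ for each $R$. In $B_j$, the alternatives in (a) and (b) correctly express equality, the relations $R$, and their negations. So, after pushing negations inward, $\chi$ becomes a statement of the above kind. We may therefore assume that $G'$ is a group satisfying $\chi$. We may further assume:
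\begin{itemize}
\item[(c)] $u_i\in\Sigma$, and $|yy'-y''|=O(\eta)$ whenever $[y][y']=[y'']$.
\item[(d)] For each $y\in\Sigma^m$ there is $\phi\in K$ with $\sum_i\|y_i-w_i\|_\phi^2=O(\eta^2)$.
\item[(e)] $\re\phi(\sum a_ib_i)>3\gamma/4$ for some $\phi\in K$.
\item[(f)] $\re\phi(\sum\Theta(c_i)b_i)<\gamma/4$ for all $\phi\in K_{\delta_0}$ and all c.p.c.\ $\Theta:M_n\to A$.
\end{itemize}
Let us check these in $B_j$. For (c), use Lemma \ref{code}, \eqref{right}, and the identity
\[
yy'-\widehat{gg'}=y(y'-\widehat{g'})+(y-\hat g)\widehat{g'}+\widehat{gg'}(h-1).
\]
Statements (d) and (e) are witnessed by the states $\phi_l$ and $\phi_1$, respectively. Statement (f) holds by the choice of $\delta_0$.

Choose a representative $y_g\in\Sigma$ for each $g\in G'$.

\medskip
\noindent\emph{The group $G'$ is finite.} Otherwise it contains every $G_l$. Fix $l$, take $\phi$ from (d) for the tuple $(y_{g_1},\dots,y_{g_m})$, and let $\xi$ be its GNS vector. Define $F\in H_\phi\otimes L^2(G_l)$ by $F(g)=y_g\xi$, where $G_l$ carries the uniform probability measure. We have $\partial_{y_g}(\phi)\leq2\eta^2$ by the definition of $\Sigma$. So \eqref{right}, (c) and (d) give
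\[
\|w_iF(g)-F(g_ig)\|\leq\|(w_i-y_{g_i})y_g\|_\phi+|y_{g_i}y_g-y_{g_ig}|=O(\eta).
\]
Let $F_0$ be $F$ minus its mean. Then $\|(w_i\otimes\lambda_l(g_i))F_0-F_0\|=O(\eta)$. Also, $\|F_0\|^2$ is half the average of $\|F(g)-F(g')\|^2$, so it is at least $1/4$ by (a). Hence $\msp T_l(w)\geq1-O(\eta)$ for every $l$. Since $A$ is exact and $\eta$ is small, this contradicts Corollary \ref{exactgap}.

\medskip
\noindent\emph{Averaging over $G'$.} Take $\phi$ from (e). The normal states of $\B(H)\supseteq A$ are weak$^*$ dense in the state space of $A$, and $G'$ is finite. So, by (c) and the bound $\partial_{y_g}(\phi)\leq2\eta^2$, there is a normal state $\omega$ such that, for all $g$ and $i$,
\begin{gather*}
\|u_iy_g-y_{[u_i]g}\|_\omega=O(\eta),\qquad\omega(y_g^*y_g)\geq1-O(\eta),\\
\re\omega\Big(y_g^*\Big(\sum_t a_tb_t\Big)y_g\Big)\geq\frac{3\gamma}4-O(\eta).
\end{gather*}
Let $\omega'$ be the normal state proportional to $\sum_g\omega(y_g^*\cdot y_g)$. Then $\re\omega'(\sum a_ib_i)>\gamma/2$. Left multiplication by $[u_i]$ permutes $G'$, so $\partial(\omega')=O(\eta)$, and hence $\omega'\in K_{\delta_0}$. Because $\omega'$ is normal, (f) passes to the point-ultraweak limit $\Theta_0$. Thus
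\[
\re\omega'\Big(\sum a_ib_i\Big)\leq\re\omega'\Big(\sum\Theta_0(c_i)b_i\Big)+\frac\gamma4\leq\frac\gamma2.
\]
This contradiction proves Proposition \ref{key}.\qed

\subsection{Proof of Theorem \ref{main}}\label{finish}

Let $d\geq 2$, let $\e\in(0,1/4)$ be rational, and let $c$ be a normalized $d$-tuple of matrices over $\mathbb Q(i)$. By Proposition \ref{key} and Urysohn's lemma, some $[0,1]$-valued predicate $\beta$ is $0$ on good pairs and $1$ on bad pairs. Let $\beta^*$ be the predicate from Lemma \ref{prim}, which computes the supremum of $\beta$ over a dense set of primitive quotients. For $x=(x_2,\dots,x_d)$, put $a(x)=(1,\re x_2,\dots,\re x_d)$ and
\[
\psi_{\e,c}(x)=\max\big\{\beta^*(a(x)),\ \e^{-1}\Delta(a(x),c)\big\}.
\]
This is a predicate. Indeed, if $c$ lies in $M_n$, then $\Delta(a,c)$ can be computed with $b_i\in M_n$, since vectors in $\C^n\otimes\C^N$ have Schmidt rank at most $n$.

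Let $A$ be separable and $a=a(x)$. If $\Delta(c,a)>\e$, then the same holds in $A/\p$ for a nonempty open set of primitive ideals $\p$, so $\beta^*(a)=1$. Consequently
\begin{equation}\label{sound}
\psi_{\e,c}(x)<1\quad\Longrightarrow\quad\Delta(c,a)\leq\e\ \text{ and }\ \Delta(a,c)\leq\e.
\end{equation}
If $A$ is exact, apply Fact \ref{exact} in the universal representation to factor $a$ approximately through a u.c.p.\ map $\Phi:A\to M_n$, and take $c$ close to $\Phi(a)$. Every primitive quotient then gives a good pair, and $\Delta(a,c)\leq\sum\|c_i-\Phi(a_i)\|$. Hence $\inf_c\psi_{\e,c}(x)=0$.

Choose a formula $\psi'_{\e,c}$ within $1/8$ of $\psi_{\e,c}$, and set
\[
\varphi_{\e,c}(x)=\inf_y\Big(\max_i\|x_i-y_i\|+\big(\psi'_{\e,c}(y)-\tfrac12\big)_+\Big).
\]
These formulae are nonnegative and $1$-Lipschitz. We claim that $A$ is exact if and only if $\sup_x\inf_c\varphi_{\e,c}(x)=0$ for all $d$ and $\e$. Each side holds in $A$ precisely when it holds in all separable elementary substructures, so assume that $A$ is separable. We have just seen that exact algebras satisfy the condition.

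Conversely, suppose that it holds, and let $a$ be a linearly independent normalized tuple. By \eqref{sound}, for each $\e$ there is $c$ with $\Delta(c,a),\Delta(a,c)\leq(d+1)\e$. Linear independence gives a constant $C$ with $\max\|b_i\|\leq C\|\sum a_i\otimes b_i\|$ at every matrix level. So the maps $a_i\mapsto c_i$ and their inverses have c.b.\ norms tending to $1$ as $\e\to0$. Thus every finite-dimensional subspace of $A$ is $1$-exact, and $A$ is exact.\qed

\begin{nrmk}
The theorem also holds without the assumption of a unit. An algebra is exact if and only if its unitization is, and it suffices to test tuples $a(x)$ with $x$ in the algebra. Formulae about the unitization are predicates of the algebra, because $\|x+t1\|=\max(|t|,\sup_y\|xy+ty\|)$.
\end{nrmk}

Corollary \ref{notuniversal} shows that existential formulae do not suffice in Theorem \ref{main}. We do not know the answer to the following.

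\begin{question}
What is the least quantifier complexity of formulae that uniformly define exactness?
\end{question}

\section{The local lifting property}

A separable C$^*$-algebra has the LP if every u.c.p.\ map from it to a quotient C$^*$-algebra has a u.c.p.\ lift. It has the LLP if such lifts exist on each finite-dimensional operator subsystem.

\begin{thm}\label{LLP}
Let $\mathcal C$ be a uniformly definable class containing every separable C$^*$-algebra with the LP. Then $\mathcal C$ contains a separable C$^*$-algebra without the LLP. In particular, neither property is uniformly definable by a sequence of types.
\end{thm}

We will build a continuous field over a Cantor set whose restrictions to clopen sets have the LP, but whose restriction to a generic closed set fails the LLP. We use the following criterion.

\begin{fact}[Pisier \cite{PiLP}]\label{pisier}
A separable C$^*$-algebra $A$ has the LP if and only if, for every family $(D_j)$ of C$^*$-algebras, the canonical map $A\otimes_{\max}\ell_\infty(D_j)\to\ell_\infty(A\otimes_{\max}D_j)$ is isometric.
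\end{fact}

Keep the notation of Section \ref{exp}. Let $P$ be the universal unital C$^*$-algebra generated by contractions $x_1,\dots,x_m$. For $S\subseteq\n$, let $P_S$ be its quotient by the relations $T_k(x)\leq r$, $k\in S$. We will twice use the following observation: if $q\geq0$ and $f=(1+q/r)^{-1/2}$, then
\begin{equation}\label{cut}
T_k(x)\leq(r+q)\otimes1\quad\Longrightarrow\quad T_k(fxf)\leq r.
\end{equation}
The first use is a lifting argument in the manner of Loring and Shulman \cite{LS}.

\begin{lemma}\label{proj}
If $S$ is finite, then $P_S$ has the LP.
\end{lemma}

\begin{proof}
Write $P_S=C^*(\F_\infty)/I$ and lift $x$ to a tuple $\tilde x$ of contractions. Each $(T_k(\tilde x)-r)_+$, $k\in S$, is a positive matrix over $I$. So it is dominated by $q_k\otimes1$, where $q_k\in I_+$ is a multiple of the sum of its diagonal entries. Apply \eqref{cut} with $q=\sum q_k$. This shows that $P_S$ is a retract of $C^*(\F_\infty)$, which has the LP by Kirchberg's theorem \cite[Theorem 13.1.3]{BO}.
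\end{proof}

For $p\in P$, the norm of $p$ in $P_S$ is the infimum of its norms in the algebras $P_{S\cap[1,n]}$, so it is a Borel function of $S$. By induction on formulae, $S\mapsto\tp^{P_S}(\vec p)$ is Borel for each tuple $\vec p$ of contractions in $P$. As $P$ is separable, there is a comeager set $Z\subseteq2^\n$ such that the restrictions of all these maps to $Z$ are continuous \cite[8.38]{Kec}.

Take a decreasing sequence of dense open sets $U_j$ with $\bigcap U_j\subseteq Z$. Recursively choose consecutive finite intervals $I_j\subseteq\n$ and nonempty sets $F_j\subseteq I_j$ such that $S\cap I_j=F_j$ implies $S\in U_j$. Then every union of infinitely many $F_j$ lies in $Z$.

Let $X$ be the Cantor set $\prod_{n\geq1}\{1,\dots,n^2\}$, with the product of the uniform measures. Let $X_n$ be the set of its initial segments of length $n$. Assign distinct sets $F(n,E)$, chosen among the $F_j$, to the pairs $(n,E)$ with $E\subseteq X_n$ and $1\leq|E|\leq n$. For $y\in X$ and $s\in X_n$, put
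\[
S_y=\bigcup\{F(l,E):y|l\in E\},\qquad S_s=\bigcup\{F(l,E):l\leq n,\ s|l\in E\}.
\]
The map $y\mapsto S_y$ is continuous and takes values in $Z$. The set $S_s$ is finite, and it is contained in $S_y$ for all $y$ in the cylinder $[s]$. If $l>n$, a random $y\in[s]$ has $y|l\in E$ with probability at most $|E|/l^2\leq 1/l$. Hence
\begin{equation}\label{rare}
\Pr\big(k\in S_y\mid y\in[s]\big)\leq1/n\qquad(s\in X_n,\ k\notin S_s).
\end{equation}
For a nonempty closed set $Y\subseteq X$, let $A_Y$ be the image of $C(X,P)$ in $\prod_{y\in Y}P_{S_y}$.

\begin{lemma}\label{clopen}
If $Y$ is clopen, then $A_Y$ has the LP.
\end{lemma}

\begin{proof}
We first compare $P_{S_s}$, for $s\in X_n$, with the fibres over $[s]$. Let $D$ be any C$^*$-algebra, and let $t=\sum_ww\otimes d_w\in P\odot D$ be a finite sum over words $w$ in the $x_i$ and $x_i^*$. We claim that
\begin{equation}\label{cover}
\|t\|_{P_{S_s}\otimes_{\max}D}\leq\sup_{y\in[s]}\|t\|_{P_{S_y}\otimes_{\max}D}+\frac2{r\sqrt n}\sum_w|w|\,\|d_w\|,
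\end{equation}
where $|w|$ is the length of $w$.

Fix commuting representations of $P_{S_s}$ and $D$. Take $q_k$ from Proposition \ref{mono} in the von Neumann algebra generated by $x$. For $y\in[s]$, put $q_y=\sum_{k\in S_y\setminus S_s}q_k$ and $f_y=(1+q_y/r)^{-1/2}$. By \eqref{cut}, the tuple $f_yxf_y$ defines a representation of $P_{S_y}$, and it commutes with $D$.

We have $(1-f_y)^2\leq q_y/r$, and by \eqref{rare} the average of $q_y$ over $[s]$ is at most $1/(rn)$. So for each fixed vector $\zeta$, the average of $\|(1-f_y)\zeta\|$ is at most $\|\zeta\|/(r\sqrt n)$. The difference $w(f_yxf_y)\zeta-w(x)\zeta$ telescopes into $2|w|$ terms. Each is a contraction applied to $(1-f_y)w'(x)\zeta$, for a terminal subword $w'$ of $w$. Its norm therefore has average at most $2|w|\,\|\zeta\|/(r\sqrt n)$. This proves \eqref{cover}.

Now let $D=\ell_\infty(D_j)$. Consider $t=\sum_w\alpha_ww\otimes d_w\in A_Y\odot D$, where the $\alpha_w$ are locally constant scalar functions. Such tensors are dense. For large $n$, the set $Y$ is a union of cylinders $[s]$, $s\in X_n$, on each of which $t$ has a constant value $t_s\in P\odot D$. Denote coordinates in $D_j$ by a superscript $j$. We have $A_Y=\bigoplus_sA_{[s]}$, and the constant sections give a homomorphism $P_{S_s}\to A_{[s]}$. By Lemma \ref{proj} and Fact \ref{pisier},
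\[
\|t\|_{A_Y\otimes_{\max}D}\leq\max_s\|t_s\|_{P_{S_s}\otimes_{\max}D}=\max_s\sup_j\|t^j_s\|_{P_{S_s}\otimes_{\max}D_j}.
\]
Each $P_{S_y}$, $y\in Y$, is a quotient of $A_Y$. So by \eqref{cover}, the right side is at most $\sup_j\|t^j\|_{A_Y\otimes_{\max}D_j}+C_t/\sqrt n$, with $C_t$ independent of $n$. Let $n\to\infty$ and apply Fact \ref{pisier} again.
\end{proof}

Call $Y$ \emph{thin} if the set $Y|n=\{y|n:y\in Y\}$ has at most $n$ elements for infinitely many $n$.

\begin{lemma}\label{thin}
If $Y$ is thin, then $A_Y$ does not have the LLP.
\end{lemma}

\begin{proof}
If $Y|n$ has at most $n$ elements, then $F(n,Y|n)\subseteq S_y$ for all $y\in Y$. So $T_k(x)\leq r$ holds in $A_Y$ for infinitely many $k$.

By \eqref{orth}, the assignment $x_i\mapsto(\lambda_k(g_i))_k$ defines a homomorphism from $P_\n$ to $\prod\B(H_k)/\bigoplus\B(H_k)$, and $P_\n$ is a quotient of $A_Y$. The LLP would give u.c.p.\ maps $\Phi_k$ from the operator system generated by $x$ in $A_Y$ to $\B(H_k)$, with $\|\Phi_k(x_i)-\lambda_k(g_i)\|\to0$. Then $\msp T_k(\Phi_k(x))\to1$ by \eqref{orth}. But $T_k(\Phi_k(x))\leq r$ for infinitely many $k$.
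\end{proof}

\begin{proof}[Proof of Theorem \ref{LLP}]
Work in the Vietoris space of nonempty closed subsets of $X$. The perfect sets form a dense $G_\delta$ \cite[8.8]{Kec}. The thin sets form a $G_\delta$, which is dense because it contains the finite sets.

By Lemma \ref{FV}, the value in $A_Y$ of a formula, at a fixed tuple from $C(X,P)$, is a continuous function of the perfect set $Y$. Because of the common moduli of continuity, membership of $A_Y$ in $\mathcal C$ can be tested on a countable dense set of such tuples. So the perfect sets $Y$ with $A_Y\in\mathcal C$ form a $G_\delta$. By Lemma \ref{clopen}, it contains all nonempty clopen sets, so it is dense. By the Baire category theorem it contains a thin set, and Lemma \ref{thin} applies.
\end{proof}

\appendix

\section{Predicates and primitive quotients}

We show that a C$^*$-algebra can evaluate predicates in its generic primitive quotients. The idea is the familiar definability of forcing.

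Let $A$ be separable, and write $a_\p$ for the image of $a$ in $A/\p$. The space $\Prim(A)$ is a Baire space, and $\p\mapsto\|a_\p\|$ is lower semicontinuous. By induction on formulae, $\p\mapsto\psi^{A/\p}(a_\p)$ is Borel for every predicate $\psi$ and tuple $a$. By separability, there is a dense $G_\delta$ set $X_A\subseteq\Prim(A)$ such that the restrictions of all these functions to $X_A$ are continuous.

\begin{lemma}\label{prim}
For every predicate $\psi$ there is a predicate $\psi^*$ such that, for all separable $A$ and all tuples $a$,
\[
(\psi^*)^A(a)=\sup_{\p\in X_A}\psi^{A/\p}(a_\p).
\]
\end{lemma}

\begin{proof}
Throughout, $\p$ ranges over $X_A$. Say that $g$ is \emph{supported} on an open set $U\subseteq\Prim(A)$ if it belongs to the corresponding ideal. Every nonempty open set supports an element of norm one. By Kadison transitivity and lower semicontinuity,
\[
N_g(x):=\sup_y\|xyg\|=\sup_\p\|x_\p\|\,\|g_\p\|.
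\]
It suffices to treat prenex formulae with Lipschitz connectives, since these are uniformly dense \cite[Section 6]{BBHU}. We induct on the number of quantifiers.

Suppose that $\psi=f(\|t_1\|,\dots,\|t_l\|)$, where the $t_i$ are terms scaled to be contractions and $f$ is $C$-Lipschitz for the maximum norm. Put $F(g)=f(N_g(t_1),\dots,N_g(t_l))$. We claim that
\[
\psi^*=\sup_g\inf_z\big(F(gz)+C(2\|g\|-\|gz\|-1)\big)
\]
is as required. Given $\p_0$ and $\e>0$, let $U$ be an open neighborhood of $\p_0$ such that each $\|(t_i)_\p\|$ varies by at most $\e$ on $U\cap X_A$. For a contraction $g'$ supported on $U$,
\begin{equation}\label{local}
|F(g')-\psi^{A/\p_0}|\leq C(1-\|g'\|+\e).
\end{equation}
Taking $g$ of norm one and supported on $U$ gives $\psi^*\geq\psi^{A/\p_0}-C\e$. Conversely, given $g$, choose $\p_0$ and $U$ so that also $\|g_\p\|>\|g\|-\e$ on $U$. If $g''$ has norm one and is supported on $U$, then $\|gyg''\|>\|g\|-2\e$ for some contraction $y$. With $z=yg''$, the expression defining $\psi^*$ is at most $\psi^{A/\p_0}+5C\e$, by \eqref{local}. This proves the claim.

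If $\psi=\sup_y\theta$, take $\psi^*=\sup_y\theta^*$. Finally, suppose that $\psi=\inf_y\theta$, and let $C$ bound the oscillation of $\psi$. Then
\[
\sup_\p\psi^{A/\p}=\sup_g\inf_\p\big(\psi^{A/\p}+C(\|g\|-\|g_\p\|)\big).
\]
For ``$\geq$'', choose $\p$ with $\|g_\p\|$ close to $\|g\|$. For ``$\leq$'', choose $g$ of norm one supported on a small neighborhood of a given point. Exchanging $\inf_\p$ and $\inf_y$, we see that we can take $\psi^*=\sup_g\inf_y(C\|g\|-\theta_1^*)$, where $\theta_1=C\|g\|-\theta$. This last formula has a prenex form with the same number of quantifiers as $\theta$.
\end{proof}

\section{Continuous fields over the Cantor set}

The following lemma is of Feferman--Vaught type; see \cite{Gh,Fa} for related results on reduced products and constant fields. Let $X$ be a Cantor set, $P$ a separable C$^*$-algebra, and $(P_y)_{y\in X}$ a family of nonzero quotients of $P$. For nonempty closed $Y\subseteq X$, let $A_Y$ be the image of $C(X,P)$ in $\prod_{y\in Y}P_y$. Write $\mathcal K(\cdot)$ for the space of nonempty compact subsets, with the Vietoris topology.

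\begin{lemma}\label{FV}
Suppose that $y\mapsto\tp^{P_y}(\vec p)$ is continuous for every tuple $\vec p$ of contractions in $P$. Then, for every formula $\psi$ and every tuple $\vec f$ of contractions in $C(X,P)$, the function $Y\mapsto\psi^{A_Y}(\vec f)$ is continuous on the set of perfect $Y\in\mathcal K(X)$.
\end{lemma}

\begin{proof}
For a $d$-tuple $\vec f$, the map $y\mapsto\tp^{P_y}(\vec f(y))$ is continuous. So the image $\tau_Y(\vec f)\in\mathcal K(\mathbf S_d)$ of $Y$ under this map depends continuously on $Y$. We show by induction on $\psi$ that there is a continuous function $\tilde\psi$ on $\mathcal K(\mathbf S_d)$ with $\psi^{A_Y}(\vec f)=\tilde\psi(\tau_Y(\vec f))$ for all $\vec f$ and all perfect $Y$. For atomic $\psi$, take $\tilde\psi(\tau)=\max_\tau\psi$. Connectives present no difficulty, so it remains to treat $\psi=\inf_z\theta$.

Let $\pi:\mathbf S_{d+1}\to\mathbf S_d$ be the restriction map. It sends the basic open set $\{\varphi<0\}$ onto $\{\inf_z\varphi<0\}$. Thus $\pi$ is open, and for open $U$, any tuple whose type is in $\pi(U)$ extends, in the same algebra, to a tuple whose type is in $U$. The induced map $\mathcal K(\mathbf S_{d+1})\to\mathcal K(\mathbf S_d)$ is again a continuous open surjection of compact spaces. Hence
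\[
\tilde\psi(\tau)=\min\{\tilde\theta(\tau'):\pi(\tau')=\tau\}
\]
is continuous.

It remains to show that the sets $\tau_Y(\vec f,g)$, for contractions $g\in C(X,P)$, are dense among the $\tau'$ with $\pi(\tau')=\tau_Y(\vec f)$. Let $U_1,\dots,U_l$ be open sets that cover such a $\tau'$, each meeting $\tau'$. The sets
\[
O_i=\{y\in Y:\tp^{P_y}(\vec f(y))\in\pi(U_i)\}
\]
are nonempty and open, and they cover $Y$. Since $Y$ is perfect, we can pick distinct points $y_i\in O_i$. For each $y\in O_i$, some contraction $p\in P$ has $\tp^{P_y}(\vec f(y),p)\in U_i$, and this persists on a neighborhood of $y$. Patch these choices along a clopen partition, using the index $i$ near $y_i$. We obtain a locally constant $g$ such that $\tau_Y(\vec f,g)$ is covered by the $U_i$ and meets each of them.
\end{proof}

\end{document}
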